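\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\CA}{{\cal A}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CG}{{\cal G}}
\newcommand{\CH}{{\cal H}}
\newcommand{\dCF}{{\cal F}{\downarrow}}
\newcommand{\dCG}{{\cal G}{\downarrow}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\dgb}{\mathfrak{b}{\downarrow}}
\newcommand{\oo}{\omega^{\uparrow\omega}}

\title{Bounded families of functions \\ from the branches of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

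\begin{abstract}
Laflamme proved that there are bounded families of monotone functions
with upper bound at most $\omega_1$, bounding number $1$, $2$ or
$\omega$, and any dominating number from $\omega_1$ to $\gc$. We give a
short proof in which one formula replaces his transfinite construction.
The same formula yields his families with a countable upper bound, and a
corrected form of his result on upper bound $\gb$.
\end{abstract}

\section{Introduction}

A bounded family of functions on the natural numbers is the lower half of
a gap which need not be linearly ordered. Laflamme \cite{Laf} classified
such families by three cardinals, the bounding number, the dominating
number and the upper bound, and asked which values can be obtained in
ZFC. His central construction, \cite[Proposition 4.10]{Laf}, produces the
families with upper bound at most $\omega_1$. It adapts a gap of Lusin
\cite{Lusin} by a recursion of length $\omega_1$, each step of which is a
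recursion of length $\omega$ maintaining five requirements. A further
construction then raises the dominating number.

We prove this theorem with no recursion and no adjustment afterwards. A
set $A$ is coded by the function $(n+\chi_A(n))!$, and the sets we code
are branches of the binary tree. Their almost disjointness gives the
bounding and dominating numbers. The upper bound comes from the same
branches: a function filling the gap would allow us to recover each of
$\omega_1$ branches from one of its nodes.

Gaps of sets on trees are well known, and we claim no novelty for the one
used here. It is a variant of the perfect Lusin gaps of Todorcevic
\cite{Tod96}. Branches and the nodes adjacent to them appear in Avil\'es
and Todorcevic \cite[\S4]{AT}, where a Baire category argument is applied
to the set of all branches. Our contribution is the coding, which lets
these sets determine all three cardinals at once. We know of no earlier
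proof of Laflamme's theorem other than his own.

The whole proof is in \S2 and \S3, and it quotes no result on gaps. The
later sections are supplements. In \S4 the coding is applied to the other
bounded families constructed in \cite{Laf}. One of these results needs an
additional hypothesis, and \S5 shows that it cannot be omitted.

\section{Notation and Preliminaries}

Our notation is that of \cite{Laf}. The set of monotone (non-decreasing)
functions from $\omega$ to $\omega$ is $\oo$. A star on $\leq$, $<$ or
$\subseteq$ allows finitely many exceptions, and $f\prec g$ means that
$g(n)-f(n)\to+\infty$. A {\em family} is a nonempty subset of $\oo$ closed
downward under $\leq^*$, and we describe it by generators. The cardinals
$\gb$, $\gd$ and $\gc$ have their usual meaning.

\begin{defn}
Let $\CF$ be a family and put
$\dCF=\{g\in\oo:(\forall f\in\CF)\ f\prec g\}$.
\begin{enumerate}
\item The bounding number $\gb(\CF)$ is the least size of an
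$\CH\subseteq\CF$ for which no $f\in\CF$ satisfies $h<^*f$ for all
$h\in\CH$.
\item The dominating number $\gd(\CF)$ is the least size of a set
generating $\CF$.
\item $\CF$ is bounded if $\dCF\neq\emptyset$. Its upper bound
$\dgb(\CF)$ is then the least size of an $\CH\subseteq\dCF$ for which no
$p\in\dCF$ satisfies $p\prec h$ for all $h\in\CH$.
\end{enumerate}
\end{defn}

For $A,B\subseteq\omega$, with characteristic functions $\chi_A$ and
$\chi_B$, define
\[ f_A(n)=(n+\chi_A(n))!\qquad\mbox{and}\qquad g_B(n)=(n+2-\chi_B(n))!. \]
These functions are monotone. For every integer $k\geq1$ we have:
\begin{description}
\item[(1)] $f_A\leq^*kf_B$ if and only if $A\subseteq^*B$.
\item[(2)] If $A\cap B$ is finite, then $kf_A\prec g_B$.
\item[(3)] If $f_A\prec p\prec g_B$, then $C_p=\{n:p(n)>(n+1)!\}$ almost
contains $A$ and has finite intersection with $B$.
\end{description}
Indeed, $f_A(n)=(n+1)f_B(n)$ on $A\setminus B$ and $f_A\leq f_B$
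elsewhere, which gives (1). Outside $A\cap B$ we have
$g_B(n)\geq(n+1)f_A(n)$, which gives (2). Finally, $f_A(n)=(n+1)!$ on $A$
and $g_B(n)=(n+1)!$ on $B$, which gives (3).

A collection $\CA$ of subsets of $\omega$ determines three families. With
$k,m\geq1$ and the sets ranging over $\CA$, their generators are
\[ \CF_1(\CA):\ f_A,\qquad \CF_2(\CA):\ kf_A,\qquad
   \CF_\omega(\CA):\ kf_{A_1\cup\dots\cup A_m}. \]
Call $\CA$ {\em irredundant} if no member is almost contained in a finite
union of other members. Any almost disjoint collection of infinite sets
is irredundant.

\begin{prop}\label{count}
If $\CA$ is infinite and irredundant and $\lambda\in\{1,2,\omega\}$, then
$\CF_\lambda(\CA)$ has bounding number $\lambda$ and dominating number
$|\CA|$. For $\lambda\leq2$ it is enough that no member of $\CA$ be almost
contained in another.
\end{prop}

\proof Let $A\in\CA$. By (1), a generator dominates $f_A$ only if $A$ is
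one of the sets from which it is built. So a member of the family
dominates only finitely many of the $f_A$, and at most one if
$\lambda\leq2$. As there are $|\CA|$ generators, the dominating number is
$|\CA|$. It also follows that any infinitely many $f_A$ are unbounded in
$\CF_\omega(\CA)$, and any two in $\CF_2(\CA)$. A single $f_A$ is
unbounded in $\CF_1(\CA)$, since the only generator dominating it is
itself.

In the other direction, $kf_A\prec(k+1)f_B$ whenever $A\subseteq B$. Thus
single functions are bounded in $\CF_2(\CA)$, and finite sets of functions
are bounded in $\CF_\omega(\CA)$. \qed

The proof gives the same values if $\prec$ replaces $<^*$ in the
definition of $\gb(\CF)$.

\section{Families with upper bound at most $\omega_1$}

\begin{theorem}[Laflamme]\label{main}
Let $\lambda\in\{1,2,\omega\}$ and $\omega_1\leq\kappa\leq\gc$. Then some
bounded family $\CF$ satisfies
\[ \gb(\CF)=\lambda,\qquad\gd(\CF)=\kappa,\qquad\dgb(\CF)\leq\omega_1. \]
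\end{theorem}

\proof View $\omega$ as the binary tree with root $0$ in which the
children of $n$ are $2n+1$ and $2n+2$. Its $\gc$ infinite branches are
almost disjoint subsets of $\omega$. Let $\CA$ consist of any $\kappa$ of
them and put $\CF=\CF_\lambda(\CA)$. Proposition \ref{count} gives
$\gb(\CF)=\lambda$ and $\gd(\CF)=\kappa$.

For a branch $x$, let $x'$ be the set of nodes outside $x$ whose parent is
in $x$. A branch can meet $x'$ only in its first node outside $x$. Hence
$g_{x'}\in\dCF$ by (2), and in particular $\CF$ is bounded.

Fix $\CB\subseteq\CA$ of size $\omega_1$, and suppose that some $p\in\dCF$
satisfies $p\prec g_{x'}$ for all $x\in\CB$. By (3), each $x\in\CB$ has a
node $n_x$ beyond which $C_p$ contains every element of $x$ and no element
of $x'$. Then $n_x$ determines $x$: the branch runs from the root to
$n_x$, and from there on it always moves to the only child lying in $C_p$.
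So $x\mapsto n_x$ maps $\CB$ one-to-one into $\omega$, which is impossible.
Therefore $\dgb(\CF)\leq\omega_1$. \qed

\section{Other Bounded Families}

The remaining existence results for bounded families in \cite{Laf} are
Propositions 4.2, 4.7 and 4.12. Here, as in that paper, the upper bounds
come from Rothberger's correspondence between unbounded families and gaps
with a countable side; see \cite{Roth,Sch}. We include the arguments we
need.

\subsection{Families with upper bound $\gb$}

The first proposition is essentially Rothberger's.

\begin{prop}\label{roth}
A countably generated family $\CG$ has upper bound $\gb$.
\end{prop}

\proof List the generators in an $\omega$-sequence, repetitions allowed,
and let $u_i$ be $i$ plus the maximum of the first $i+1$ of them. A
monotone $g$ is in $\dCG$ exactly when $u_i\leq^*g$ for all $i$. For such
$g$, let $h_g(i)$ be the least point from which $u_i\leq g$ holds. For
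strictly increasing $h$, define $p_h\in\dCG$ to be $0$ below $h(0)$ and
$u_i$ on $[h(i),h(i+1))$.

If $h_g(2i)\leq h(i)$ for almost all $i$, then $p_h\prec g$, because
$u_{2i}\geq u_i+i$. One $h$ achieves this for any set of fewer than $\gb$
functions $g$, so $\dgb(\CG)\geq\gb$. If instead $g\prec p_h$, then
$g(h(i))<u_i(h(i))$ for almost all $i$, and thus $h<^*h_g$. Letting $h$
range over an unbounded set of size $\gb$ gives $\dgb(\CG)\leq\gb$. \qed

Recall that $\gp$ is the least size of a collection of subsets of $\omega$
whose finite intersections are infinite, while no infinite set is almost
contained in all its members. One has $\omega_1\leq\gp\leq\gb$.

\begin{prop}\label{b}
Let $\lambda\in\{1,2,\omega\}$ and $\omega\leq\kappa\leq\gc$. If
$\lambda=\omega$, assume that $\kappa=\omega$ or $\kappa\geq\gp$. Then some
bounded family $\CF$ satisfies $\gb(\CF)=\lambda$, $\gd(\CF)=\kappa$ and
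$\dgb(\CF)=\gb$.
\end{prop}

\proof For $\kappa=\omega$, apply Propositions \ref{count} and \ref{roth}
to countably many branches.

In general, call $\CA$ {\em tall} if every infinite set has infinite
intersection with a member of $\CA$. Let $e(n)=(n+1)!$. For tall $\CA$, we
have $ke\prec g$ if and only if $kf_A\prec g$ for all $A\in\CA$. Indeed
$f_A\leq e$; and if $g-ke$ is bounded above on an infinite set $Y$, then
$g-kf_A$ is bounded above on $A\cap Y$, which is infinite for some
$A\in\CA$. Consequently $\CF_\lambda(\CA){\downarrow}=\dCG$, where $\CG$ is
generated by $e$ if $\lambda=1$ and by the multiples of $e$ otherwise. By
Proposition \ref{roth}, it suffices to find a tall $\CA$ of size $\kappa$
to which Proposition \ref{count} applies. Fix distinct branches $x_\alpha$,
$\alpha<\kappa$.

For $\lambda\leq2$, take the set of even numbers, the set of odd numbers,
and the sets $\{2n,2n+1:n\in x_\alpha\}$.

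For $\lambda=\omega$ and $\kappa\geq\gp$, taking complements in the
definition of $\gp$ gives a tall collection $\{T_\alpha:\alpha<\kappa\}$,
listed with repetitions, no finitely many members of which almost cover
$\omega$. We may assume that it contains all singletons. Identify $\omega$
with $\omega\times\omega$ and put
\[ A_\alpha=(T_\alpha\times\omega)\cup(\omega\times x_\alpha). \]
An infinite set either has infinite intersection with a column
$\{i\}\times\omega$ or meets infinitely many columns, so this collection
is tall. Given $\beta_1,\dots,\beta_m\neq\alpha$, choose $i$ outside all
the $T_{\beta_j}$. Infinitely many points of $\{i\}\times x_\alpha$ then
lie in $A_\alpha$ and in no $A_{\beta_j}$, so the collection is
irredundant. \qed

\subsection{Families with a countable upper bound}

\begin{prop}\label{ctble}
Each of the following is satisfied by some bounded family $\CF$ with
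$\dgb(\CF)\leq\omega$.
\begin{enumerate}
\item $\gb(\CF)=\lambda$ and $\gd(\CF)=\kappa$, for any
$\lambda\in\{1,2,\omega\}$ and $\gb\leq\kappa\leq\gc$.
\item $\gb(\CF)=\min\{\lambda,\gb(\CH)\}$ and $\gd(\CF)=\gd(\CH)$, for any
unbounded family $\CH$ and infinite regular $\lambda\leq\gb$.
\end{enumerate}
\end{prop}

\proof Partition $\omega$ into infinite sets $D,K_0,K_1,\dots$, and let
$R_h$ consist of the first $h(i)$ elements of $K_i$ for each $i$. Then
$R_h\subseteq^*R_{h'}$ if and only if $h\leq^*h'$.

\begin{claim}
Suppose that $\CF$ contains $f_{R_h}$ for an unbounded set of functions
$h$, and that each member of $\CF$ is dominated by some $kf_A$ with all
$A\cap K_i$ finite. Then $\CF$ is bounded and $\dgb(\CF)\leq\omega$.
\end{claim}

By (2), each $g_{K_i}$ is in $\dCF$. Suppose that $p\in\dCF$ and
$p\prec g_{K_i}$ for all $i$. By (3), all $C_p\cap K_i$ are finite, and
each of the given $h$ satisfies $R_h\subseteq^*C_p$. Thus
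$h(i)\leq|C_p\cap K_i|$ for almost all $i$. This contradicts
unboundedness and proves the claim.

For part 1, list an unbounded set as $\{h_\alpha:\alpha<\kappa\}$ and take
almost disjoint infinite sets $A_\alpha\subseteq D$, $\alpha<\kappa$. The
collection $\CA=\{R_{h_\alpha}\cup A_\alpha:\alpha<\kappa\}$ is
irredundant, so Proposition \ref{count} and the claim apply to
$\CF_\lambda(\CA)$.

For part 2, note that $\gb\leq\gd(\CH)\leq\gc$, so part 1 covers the case
$\gb(\CH)=1$. Assume that $\gb(\CH)\geq2$. Applying Proposition \ref{roth}
to the family generated by the zero function, choose a $\prec$-decreasing
sequence of monotone functions $v_\alpha$, $\alpha<\lambda$, tending to
infinity and satisfying $v_\alpha(n)\leq n$. Let $\CF$ be generated by the
monotone functions
\[ f_{h,\alpha}(n)=f_{R_h}(n)+n^2-v_\alpha(n)
   \qquad(h\in\CH,\ \alpha<\lambda). \]
Since $f_{R_h}\leq f_{h,\alpha}\leq^*2f_{R_h}$, the claim applies.
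Moreover, (1) and a comparison of the values on $D$ show that
\[ f_{h,\alpha}\leq^*f_{h',\beta}\quad\mbox{if and only if}\quad
   h\leq^*h'\mbox{ and }\alpha\leq\beta. \]
In both $\CH$ and $\CF$ every member has a strict bound, so their bounding
numbers can be computed with $\leq^*$. A subset of $\CH\times\lambda$ is
bounded exactly when both its projections are, whence
$\gb(\CF)=\min\{\lambda,\gb(\CH)\}$. Finally,
$\gd(\CH)\leq\gd(\CF)\leq\lambda\cdot\gd(\CH)=\gd(\CH)$. \qed

Part 2 is \cite[Proposition 4.7]{Laf}. Its case $\CH=\oo$, $\lambda=\gb$,
together with part 1, gives \cite[Proposition 4.2]{Laf}, with the
ultrafilter number $\gu$ lowered to $\gb$. We have not distinguished
between the two countable values $1$ and $\omega$ of the upper bound.

\section{Models with fewer families}

In \cite[Proposition 4.12]{Laf}, Proposition \ref{b} is stated without the
additional hypothesis for $\lambda=\omega$. The proof given there yields
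only $\dgb(\CF)\leq\gb$, and we now show that equality cannot always be
arranged. This has no effect on Theorem \ref{main}.

Todorcevic's Open Coloring Axiom (OCA) says that an open graph on a
separable metric space either has an uncountable complete subgraph or is
covered by countably many sets containing no edge. It is consistent with
Martin's Axiom and $\gc=\omega_2$, and hence with $\gp=\gb=\omega_2$; see
\cite[\S8]{Tod89}. The graph used below is the one from his analysis of
gaps. For increasing $\omega_1$-sequences, a related result is due to
Spasojevi\'c \cite{Spa}.

\begin{prop}
Assume OCA. If $\CF$ is bounded, $\gb(\CF)\geq\omega$ and
$\omega<\gd(\CF)<\gp$, then $\dgb(\CF)\leq\omega_1<\gb$.
\end{prop}

\proof We have $\omega_1<\gp\leq\gb$. Suppose that $\dgb(\CF)>\omega_1$.
With $\leq$ denoting the pointwise order, let
$X=\{(f,g)\in\CF\times\dCF:f\leq g\}$, and join $(f,g)$ to $(f',g')$ if
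$f\nleq g'$ or $f'\nleq g$. This graph is open in the product topology.

Given $\omega_1$ points of $X$, some $p$ satisfies $f\prec p\prec g$ for
all of them. Two of them then share an $N$ from which $f\leq p\leq g$
holds, and also share $f{\upharpoonright}N$. These two are not joined. By
OCA, $X$ is therefore a union of nonempty sets $X_m$, $m\in\omega$,
containing no edge. Let $c_m$ be the pointwise minimum of the second
coordinates in $X_m$. It is monotone, and $f\leq c_m\leq g$ for all
$(f,g)\in X_m$.

Consider an $m$ with $c_m\notin\CF$. As $\CF$ is directed, the sets
$\{n:c_m(n)>f(n)\}$, $f\in\CF$, have infinite finite intersections. As
$\gd(\CF)<\gp$, some infinite $Z$ is almost contained in all of them, and
we may take $c_m>0$ on $Z$. Since $\gb(\CF)>1$, the family is closed under
adding constants, so $c_m-f$ tends to infinity along $Z$ for every
$f\in\CF$. By monotonicity,
\[ q_m(n)=c_m(\min\{z\in Z:z\geq n\})-1 \]
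defines a member of $\dCF$, and $q_m<c_m$ on $Z$.

Choose $q\in\dCF$ with $q\prec q_m$ for all such $m$. Then $c_m\leq^*q$
implies $c_m\in\CF$. For any $f\in\CF$, the pair $(f,\max\{f,q\})$ lies in
some $X_m$, and so $f\leq c_m\leq^*q$. Thus the $c_m$ belonging to $\CF$
generate it, contrary to $\gd(\CF)>\omega$. \qed

In a model of OCA and $\gp=\omega_2$, then, no family has bounding number
$\omega$, dominating number $\omega_1$ and upper bound $\gb$.

\end{document}
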